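\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Comp}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\Cs}{\mathrm C^*}

\begin{document}

\title[A simple AH algebra need not be singly generated]
{A short proof that a simple AH algebra need not be singly generated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Simple C*-algebras, generators, AH algebras, characters}

\begin{abstract}
The theorem of Elliott, Li, and Niu that a simple unital separable AH algebra need not be singly generated is given a short proof: every singly generated unital sub-C*-algebra of their example has a character. The same argument yields a simple unital separable AH algebra which is not finitely generated.
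\end{abstract}

\maketitle

\section{Introduction}

Kadison's generator problem (see \cite{Ge}) asks if one operator always suffices to generate a von Neumann algebra with separable predual; a positive solution was announced recently in \cite{OpenAI}. Its C*-algebraic counterpart concerns simple separable C*-algebras. Among the unital ones, single generators have been found for UHF algebras (\cite{Topping}), for $\mathcal Z$-stable algebras (\cite{TW}), for Villadsen algebras of the first type (\cite{LNR}), and under comparison hypotheses (\cite{BCC}, \cite{ELN-comparison}). Elliott, Li, and Niu showed in \cite{ELN} that the general answer is negative, their example being a Villadsen algebra of the second type (\cite{Villadsen}). This note gives a simpler proof of their theorem (see Theorem \ref{single-thm}).

\begin{thm}[Elliott--Li--Niu]\label{main}
Some simple unital separable AH algebra $A$ is not of the form $\Cs(1, g)$ for any $g \in A$.
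\end{thm}

The proof runs as follows. An element $g$ of a building block of $A$ is an endomorphism of a vector bundle with a trivial line as a summand. An Euler class forces this line to reduce $g$ at some point of the base space, and so $\Cs(1, g)$ has a character. This property of $g$ is preserved under norm limits, and therefore holds for all $g \in A$. But $A$, being simple and infinite-dimensional, has no character.

The algebra, the section of a vector bundle attached to $g$, and the fact that this section has a zero are all taken from \cite{ELN}. The proof given there goes on to make the zero set a manifold by transversality, to compute its fundamental class by the Thom--Porteous formula, and to play this class off against the homology of a planar set, by means of an auxiliary manifold of dimension at least two. The point of this note is that one zero is already enough. All of those later steps can be omitted, and so can the auxiliary manifold. Characters have been associated with algebras of Villadsen type before, on ultraproducts by Robert and R\o rdam (\cite[Section 8]{RR}) and on central sequence algebras by Kirchberg and R\o rdam (\cite{KR}) and by Christensen (\cite{Christensen}). The passage to the limit below is in the spirit of \cite{RR}.

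With larger projective spaces, the argument also produces an algebra which is not finitely generated (Theorem \ref{finite-thm}). The closest earlier statement known to me is the theorem of Hayes (\cite{Hayes}) on $\mathrm W^*$-bundles which are not finitely generated.

\section{A Villadsen algebra of the second type}

This section sets up the algebra of \cite{ELN}, following \cite{Villadsen}. Nothing in it is new, but proofs are included. Vector bundles are complex and Hermitian, and $rE$ denotes the direct sum of $r$ copies of $E$.

\subsection{Products of projective spaces}

Let $Y = \CP^{d_1} \times \cdots \times \CP^{d_n}$, and let $\eta_i$ be the pull-back to $Y$ of the tautological line bundle of the $i$-th factor. Two textbook facts about the Euler class $e(\cdot)$ are all the topology that is needed (\cite[\S 9 and \S 14]{MS}, together with the K\"unneth formula).
\begin{enumerate}
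\item One has $e(E \oplus F) = e(E)e(F)$, and $e(E) = 0$ if $E$ has a continuous section without zeros.
\item With $t_i = e(\eta_i)$, one has $\mathrm H^*(Y; \Int) = \Int[t_1, \dots, t_n]/(t_1^{d_1+1}, \dots, t_n^{d_n+1})$.
\end{enumerate}

\begin{lem}\label{zero-lem}
If $1 \leq r_i \leq d_i$ for each $i$, then every continuous section of $r_1\eta_1 \oplus \cdots \oplus r_n\eta_n$ over $Y$ has a zero.
\end{lem}

\begin{proof}
The Euler class of this bundle is $t_1^{r_1} \cdots t_n^{r_n} \neq 0$.
\end{proof}

\subsection{The construction of $A$}

Fix integers $d_i \geq 2^i$, $i = 1, 2, \dots$, and a nonempty compact metrizable space $X_0$. For Theorem \ref{main} one may take $d_i = 2^i$ and let $X_0$ be a point. The algebras of \cite{ELN} are obtained with $d_i = 2^i$ and $X_0$ a manifold. Put
$$X_n = X_0 \times \CP^{d_1} \times \cdots \times \CP^{d_n}.$$
Bundles will be pulled back along coordinate projections without change of notation.

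Choose points $y_n \in X_n$ so that, for each $n$, the images of $y_n, y_{n+1}, \dots$ in $X_n$ are dense. (For instance, project the $n$-th term of a dense sequence in $X_0 \times \prod_{i=1}^\infty \CP^{d_i}$ to $X_n$. The infinite product has no isolated points, so every tail of the sequence is dense.)

Let $E_0 = \theta$ be the trivial line bundle over $X_0$, and define $E_n$ over $X_n$ as the orthogonal sum
$$E_n = E_{n-1} \oplus (V_{n-1} \otimes \eta_n),$$
where the Hilbert space $V_{n-1}$ is the fibre of $E_{n-1}$ at $y_{n-1}$. Then $E_n$ has rank $2^n$, and
\begin{equation}\label{decomp}
E_n = \theta \oplus F_n, \qquad F_n \cong \eta_1 \oplus 2\eta_2 \oplus \cdots \oplus 2^{n-1}\eta_n.
\end{equation}

Let $A_n$ be the C*-algebra of continuous endomorphisms of $E_n$. Thus $A_n \cong p_n(\mathrm C(X_n) \otimes \mathcal K)p_n$, where $p_n$ is a projection representing $E_n$. Embed $A_{n-1}$ unitally in $A_n$ by sending $f$ to the endomorphism
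\begin{equation}\label{embedding}
(x, z) \mapsto f(x) \oplus (f(y_{n-1}) \otimes 1), \qquad x \in X_{n-1},\ z \in \CP^{d_n}.
\end{equation}
The limit $A = \overline{\bigcup_n A_n}$ is a unital separable AH algebra. It is noncommutative and infinite-dimensional, since $A_1$ is.

\begin{lem}\label{simple-lem}
The C*-algebra $A$ is simple.
\end{lem}

\begin{proof}
A nonzero closed ideal $I$ of $A$ contains a nonzero element $f$ of some $A_n$. Choose $m \geq n$ such that $f$ is nonzero at the image of $y_m$ in $X_n$. By the first summand in \eqref{embedding}, $f$, viewed in $A_m$, is nonzero at $y_m$. By the second summand, $f$, viewed in $A_{m+1}$, is nonzero at every point. Each maximal ideal of $A_{m+1}$ is the kernel of a point evaluation, so $1 \in I$.
\end{proof}

\section{Generators of $A$}

\subsection{One generator}

By a character we mean a unital $*$-homomorphism to $\Comp$, and by a $*$-polynomial a noncommutative polynomial in a variable and its adjoint, with a constant term allowed. The following theorem contains Theorem \ref{main}, as well as its more precise form \cite[Theorem 3.1]{ELN}.

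\begin{thm}\label{single-thm}
For every $g \in A$, the C*-algebra $\Cs(1, g)$ has a character. Consequently, there is a finite set $\mathcal E \subseteq A$ which lies in none of the algebras $\Cs(1, g)$; in particular, none of them equals $A$.
\end{thm}

\begin{proof}
It is enough, for the first assertion, to find $\lambda \in \Comp$ such that
\begin{equation}\label{bound}
\abs{P(\lambda)} \leq \norm{P(g)} \quad \text{for every $*$-polynomial $P$}.
\end{equation}
Indeed, the map $P(g) \mapsto P(\lambda)$ is then well defined and contractive, and extends to a character of $\Cs(1, g)$.

Suppose first that $g \in A_n$, $n \geq 1$. Let $v$ be the constant unit section of $\theta \subseteq E_n$, and let $q \in A_n$ be the orthogonal projection onto $F_n$. By \eqref{decomp}, the pair $(qgv, qg^*v)$ is a continuous section of
$$F_n \oplus F_n \cong 2\eta_1 \oplus 4\eta_2 \oplus \cdots \oplus 2^n\eta_n.$$
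Since $2^i \leq d_i$, Lemma \ref{zero-lem}, applied with the $X_0$-coordinate held fixed, shows that this section vanishes at some $x \in X_n$. This says that $v(x)$ is an eigenvector of both $g(x)$ and $g(x)^*$. The eigenvalues are $\lambda = \langle g(x)v(x), v(x)\rangle$ and $\bar\lambda$. Hence $P(g)(x)v(x) = P(\lambda)v(x)$ for every $P$, and \eqref{bound} follows.

For an arbitrary $g \in A$, choose $g_n \in A_n$ converging to $g$, and let $\lambda_n$ satisfy \eqref{bound} for $g_n$. Then $\abs{\lambda_n} \leq \norm{g_n}$, so a subsequence of $(\lambda_n)$ converges to some $\lambda$. For each fixed $P$, the inequality $\abs{P(\lambda_n)} \leq \norm{P(g_n)}$ gives \eqref{bound} in the limit.

Finally, choose $b, c \in A$ with $bc \neq cb$. As $A$ is simple and unital, there is a finite sum
$$1 = \sum_{i=1}^m u_i(bc - cb)w_i, \qquad u_i, w_i \in A.$$
A character would send the left side to $1$ and the right side to $0$. So no $\Cs(1, g)$ contains the set $\mathcal E = \{b, c, u_1, w_1, \dots, u_m, w_m\}$.
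\end{proof}

\subsection{Finitely many generators}

Theorem \ref{main} is now proved. To go further, replace the trivial line in the argument by a fibre of $E_j$.

\begin{thm}\label{finite-thm}
Take $d_i = 8^i$. If $a_1, \dots, a_k \in A$ are self-adjoint and $k \leq 2^j$, then there is a unital $*$-homomorphism $\Cs(1, a_1, \dots, a_k) \to \mathrm M_{2^j}(\Comp)$. In particular, the simple unital separable AH algebra $A$ is not finitely generated.
\end{thm}

\begin{proof}
As before, it is enough to find self-adjoint operators $T_1, \dots, T_k$ on the $2^j$-dimensional Hilbert space $V_j$ such that
\begin{equation}\label{matrix-bound}
\norm{P(T_1, \dots, T_k)} \leq \norm{P(a_1, \dots, a_k)}
\end{equation}
for every noncommutative polynomial $P$. Bounded sets of operators on $V_j$ are relatively compact, so the limit argument above allows us to assume that $a_1, \dots, a_k \in A_n$ for some $n > j$.

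Over $\{y_j\} \times \CP^{d_{j+1}} \times \cdots \times \CP^{d_n} \subseteq X_n$, the bundle $E_n$ is the orthogonal sum of the trivial bundle with fibre $V_j$ and a bundle
$$F \cong \bigoplus_{i=j+1}^n 2^{i-1}\eta_i.$$
Let $q$ be the orthogonal projection onto $F$, and let $v_1, \dots, v_{2^j}$ be a basis of $V_j$, regarded as constant sections. The sections $qa_lv_s$, $1 \leq l \leq k$, $1 \leq s \leq 2^j$, together form a section of $k2^jF$. The multiplicity of $\eta_i$ in this bundle is
$$k2^j2^{i-1} \leq 2^{2j+i-1} \leq 8^i = d_i, \qquad j < i \leq n.$$
By Lemma \ref{zero-lem}, these sections have a common zero $x$. Then $V_j$ is invariant under each $a_l(x)$, and the restrictions $T_l = a_l(x)|_{V_j}$ are self-adjoint and satisfy \eqref{matrix-bound}.

A finitely generated C*-algebra is generated by finitely many self-adjoint elements. Since $A$ is simple and infinite-dimensional, it has no unital $*$-homomorphism to a matrix algebra, and so it is not finitely generated.
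\end{proof}

\begin{rem}
The estimates of stable rank and real rank in \cite{ELN} are separate from the generator theorem and are not reproved here. That paper asks whether simplicity, separability, and stable rank one together force single generation. Theorem \ref{single-thm} suggests a more specific question. Is there a simple unital separable C*-algebra of stable rank one, other than $\Comp$, in which $\Cs(1, g)$ has a character for every $g$?
\end{rem}

\begin{thebibliography}{10}

\bibitem{BCC}
B.~Bouwen, J.~Castillejos, and J.~Curda.
\newblock The generator problem for C*-algebras with comparison.
\newblock arXiv:2610.13792, 2026.

\bibitem{Christensen}
M.~S.~Christensen.
\newblock Regularity of Villadsen algebras and characters on their central sequence algebras.
\newblock {\em Math. Scand.}, 123:121--141, 2018.

\bibitem{ELN}
G.~A.~Elliott, C.~G.~Li, and Z.~Niu.
\newblock A simple separable C*-algebra which is not singly generated.
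\newblock arXiv:2608.13707, 2026.

\bibitem{ELN-comparison}
G.~A.~Elliott, C.~G.~Li, and Z.~Niu.
\newblock On the generators of separable unital C*-algebras.
\newblock arXiv:2610.17411, 2026.

\bibitem{Ge}
L.~M.~Ge.
\newblock On ``Problems on von Neumann Algebras by R. Kadison, 1967''.
\newblock {\em Acta Math. Sin. (Engl. Ser.)}, 19(3):619--624, 2003.

\bibitem{Hayes}
B.~Hayes.
\newblock On generators for $\mathrm W^*$-bundles.
\newblock arXiv:2609.16428, 2026.

\bibitem{KR}
E.~Kirchberg and M.~R\o rdam.
\newblock When central sequence C*-algebras have characters.
\newblock arXiv:1409.1395, 2014.

\bibitem{LNR}
C.~G.~Li, Z.~Niu, and V.~M.~Ruzicka.
\newblock Villadsen algebras are singly generated.
\newblock arXiv:2604.07688, 2026.

\bibitem{MS}
J.~W.~Milnor and J.~D.~Stasheff.
\newblock {\em Characteristic Classes}.
\newblock Annals of Mathematics Studies 76. Princeton University Press, 1974.

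\bibitem{OpenAI}
OpenAI.
\newblock Relative generation and the generator problem for finite factors.
\newblock Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{RR}
L.~Robert and M.~R\o rdam.
\newblock Divisibility properties for C*-algebras.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 106(6):1330--1370, 2013.

\bibitem{TW}
H.~Thiel and W.~Winter.
\newblock The generator problem for $\mathcal Z$-stable C*-algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 366(5):2327--2343, 2014.

\bibitem{Topping}
D.~M.~Topping.
\newblock UHF algebras are singly generated.
\newblock {\em Math. Scand.}, 22:224--226, 1968.

\bibitem{Villadsen}
J.~Villadsen.
\newblock On the stable rank of simple C*-algebras.
\newblock {\em J. Amer. Math. Soc.}, 12(4):1091--1102, 1999.

\end{thebibliography}

\end{document}
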